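\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{\mathbb P}\def\E{\mathbb E}\def\Z{\mathbb Z}
\def\cR{\mathcal R}\def\cL{\mathcal L}\def\cI{\mathcal I}\def\cE{\mathcal E}
\def\na{\mathsf a}\def\nb{\mathsf b}\def\eps{\varepsilon}

\title{The localization transition of a copolymer in an emulsion:\\ expansion to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the den Hollander--Whittington model of a directed random copolymer in an emulsion with oil density $p$. For $p\ge p_c$, the threshold of directed bond percolation, den Hollander and P\'etr\'elis showed that at distance $\delta$ above the critical curve the excess free energy lies between two multiples of $\delta^2$. We identify the constant and prove three theorems, none of which needs a curvature assumption. (1) The critical curve is infinitely differentiable off the diagonal. So is, up to this curve, the free energy $f^\circ$ of a copolymer that crosses water blocks with frequency zero. (2) For $p>p_c$ the free energy $f$ has an asymptotic expansion in $\delta$ to all orders, given by the Taylor series of $f^\circ$, although $f-f^\circ\ge e^{-C/\delta^2}$. (3) For $p=p_c$ this series gives the right quadratic term but fails at a finite order.

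\medskip\noindent
\emph{AMS subject classifications.} 60K35, 60K37, 82B27.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

A chain of hydrophobic and hydrophilic monomers gains energy, and loses entropy, by staying near an interface between oil and water. For one flat interface, Giacomin and Toninelli \cite{GT} proved that the free energy is infinitely differentiable in the localized phase; see \cite{GZ} for refinements in the related pinning model. Den Hollander and Whittington \cite{dHW} replaced the flat interface by a random pattern of large blocks. Den Hollander and P\'etr\'elis analysed this model when the oil percolates \cite{dHP} and when it does not \cite{dHPsub}, and later studied a less restrictive version \cite{dHPmicro}.

We are concerned with the localization transition in the percolating regime. To our knowledge, the quadratic bounds of \cite{dHP} are the sharpest published information about it.

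The rest of Section 1 contains the model, the known results and our three theorems. Section 2 collects tools. Sections 3, 4 and 5 each prove one theorem.

\subsection{The model}

The monomers are independently of type $A$ or $B$, with equal probabilities. The plane is tiled by square blocks of side $L_n$, which are independently of type $A$ (oil) with probability $p\in(0,1)$, and of type $B$ (water) otherwise. The copolymer is an $n$-step self-avoiding path from the origin with steps up, down and right. From a block corner it enters the two blocks on its right, and it stays in them until it leaves through the diagonally opposite corner of one of them.

A path receives a factor $e^\alpha$ for each $A$-monomer in oil and a factor $e^\beta$ for each $B$-monomer in water, where $\alpha\ge|\beta|$. As in \cite{dHW,dHP}, an oil--water interface is counted as water. If $L_n\to\infty$ and $L_n/n\to0$, then the quenched free energy per monomer converges to a non-random limit \cite{dHW}. We write this limit as $\frac12\alpha+f(\alpha,\beta;p)$. The same shift by $\frac12\alpha$ is made in all free energies below.

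On the block scale the copolymer is a directed path on $\{(t,y)\in\Z^2: t+y\text{ even}\}$, with bonds $(t,y)\to(t+1,y\pm1)$. We call $t$ time. Each bond is the diagonal of a block, and is \emph{open} if this block is oil. The two bonds leaving a vertex are \emph{siblings}. A \emph{$kl$-step} uses a bond of type $k$ whose sibling has type $l$. Let $\cR(p)$ be the closure of the set of limit points of the frequencies $\rho=(\rho_{kl})$ of these steps along infinite paths. This compact set is a.s.\ non-random, and by \cite[Theorem 1.3.1]{dHW},
\begin{equation}\label{var}
f=\sup_{\rho\in\cR(p)}\ \sup_{a_{kl}\ge2}\
\frac{\sum_{kl}\rho_{kl}a_{kl}\psi_{kl}(a_{kl})}{\sum_{kl}\rho_{kl}a_{kl}}.
\end{equation}
Here $\psi_{kl}(a)$ is the free energy per monomer of a $kl$-step made with $aL_n$ monomers (see Section 2.1).

\subsection{Phase diagram for $p\ge p_c$}

Let $p_c$ be the critical probability of directed bond percolation, and put $\varpi=\frac12\log5$ and $\varsigma=\frac12\log\frac95$. Let $\phi^\cI(\mu)$ be the free energy per monomer of a copolymer that follows a flat interface, using $\mu\ge1$ monomers per unit length. For $t>0$ set
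\[
\chi(t)=\chi(\alpha,\beta;t)=\sup_{\mu\ge1}\mu\,[\phi^\cI(\mu)-t].
\]

\begin{theorem}[\cite{dHW,dHP}]\label{known}
Let $p\ge p_c$.

(i) $f\ge\varpi$, and the localized phase $\cL=\{f>\varpi\}$ equals $\{\chi(\alpha,\beta;\varpi)>\varsigma\}$.

(ii) $\cL=\{\beta_c(\alpha)<\beta\le\alpha\}$, where $\beta_c\ge0$ is continuous, concave, strictly increasing and independent of $p$. There is an $\alpha^*\in(0,\infty)$ such that $\beta_c(\alpha)<\alpha$ exactly when $\alpha>\alpha^*$.

(iii) For $\alpha>\alpha^*$ there are $C_1,C_2>0$ such that $C_1\delta^2\le f(\alpha,\beta_c(\alpha)+\delta;p)-\varpi\le C_2\delta^2$ for small $\delta>0$.
\end{theorem}

In \cite{dHP} it is also stated that $f$ is infinitely differentiable on $\cL$, under an unproved curvature assumption on the single interface model. We return to this below.

\subsection{Main results}

Write $\rho_B=\rho_{BA}+\rho_{BB}$. For $p\ge p_c$ the set $\cR(p)$ contains matrices with $\rho_B=0$ \cite[Proposition 3.2.1]{dHW}. Let $f^\circ$ be the supremum in \eqref{var} restricted to these matrices, and let
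\[
\gamma^*=\gamma^*(p)=\max\{\rho_{AB}:\rho\in\cR(p),\ \rho_B=0\}.
\]

\begin{theorem}\label{smooth}
Let $p\ge p_c$.

(i) On $(\alpha^*,\infty)$ the functions $\beta_c$ and $\nu(\alpha)=\partial_\beta\chi(\alpha,\beta_c(\alpha);\varpi)$ are infinitely differentiable, and $\nu>0$.

(ii) The restriction of $f^\circ$ to $\cL\cap\{\beta<\alpha\}$ is infinitely differentiable, and extends smoothly across the critical curve at every $\alpha>\alpha^*$. Its Taylor series in $\delta=\beta-\beta_c(\alpha)$ is $\varpi+\sum_{j\ge2}c_j\delta^j$, where $c_j$ depends only on $\alpha$ and $\gamma^*(p)$, and
\[
c_2=\tfrac9{10}\,\gamma^*(p)\,\nu(\alpha)^2>0.
\]
\end{theorem}

\begin{theorem}\label{super}
Let $p>p_c$ and $\alpha>\alpha^*$. For every $K\ge2$,
\begin{equation}\label{expansion}
f(\alpha,\beta_c(\alpha)+\delta;p)=\varpi+\sum_{j=2}^Kc_j\delta^j+O(\delta^{K+1}),\qquad\delta\downarrow0.
\end{equation}
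Moreover, there is a $C<\infty$ such that $(f-f^\circ)(\alpha,\beta_c(\alpha)+\delta;p)\ge e^{-C/\delta^2}$ for small $\delta>0$.
\end{theorem}

\begin{theorem}\label{critical}
Let $p=p_c$. There is a $K_0<\infty$ such that, for every $\alpha>\alpha^*$,
\[
\delta^{K_0}\le(f-f^\circ)(\alpha,\beta_c(\alpha)+\delta;p_c)=o(\delta^2),\qquad\delta\downarrow0.
\]
In particular, $f-\varpi\sim c_2\delta^2$, but \eqref{expansion} is false for $K\ge K_0$.
\end{theorem}

Thus the bounds of Theorem \ref{known}(iii) become an exact asymptotic for all $p\ge p_c$, and \eqref{expansion} holds to all orders precisely when $p>p_c$.

The smoothness proof in the last subsection of \cite{dHP} reduces \eqref{var} to matrices with $\rho_B=0$. Theorems \ref{super}--\ref{critical} show that this reduction changes the value of the supremum, so that argument concerns $f^\circ$. Theorem \ref{smooth}(ii) gives its conclusion for $f^\circ$, off the diagonal, without the curvature assumption and up to the critical curve. We make no claim that $f$ itself is smooth inside $\cL$. For $p>p_c$ we expect an upper bound $f-f^\circ\le e^{-c/\delta^2}$, but we prove only decay faster than every power of $\delta$.

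The mechanism is as follows. Near the critical curve an $AB$-step earns a reward of order $\delta^2$, while crossing a water block costs an amount of order $1$. This is a last-passage problem in which a closed bond costs $M\asymp\delta^{-2}$ rewards. In undirected percolation a closed bond can be bypassed locally (see e.g.\ \cite{GMPT}). Here this fails wherever the optimal path runs along the edge of the percolation cone, and most of the work goes into showing that it does not do so.

For this we need to know that a certain limit shape is not a polygon. Results of this kind for first-passage percolation appear in \cite{DH}. The recent preprints \cite{OAI} and \cite{JRS} treat, respectively, strict convexity and differentiability for exponential first-passage percolation, and differentiability for the corner growth model. Our model has forbidden bonds and dependent sibling weights, and we give a direct proof of what we need.

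\section{Preparations}

Section 2.1 recalls facts about the block pair free energies. Sections 2.2--2.3 concern the last-passage problem. Throughout, $p\ge p_c$, and $c,C$ are positive constants that may change from line to line.

\subsection{Block pairs and the single interface}

Let $\kappa(a,b)$ be the entropy per step of $aL$-step paths from $(0,0)$ to $(bL,L)$ with heights in $(-L,L]$. Let $\hat\kappa(\mu)$ be that of $\mu L$-step paths from $(0,0)$ to $(L,0)$. We use the following results.

\medskip\noindent
{\bf I.} (\cite[Section 2.2]{dHW}; see also \cite[Section 1.3.2]{dHPsub}.) We have $\psi_{AA}(a)=\kappa(a,1)$, $\psi_{BB}(a)=\kappa(a,1)-\frac12(\alpha-\beta)$ and
\begin{equation}\label{psiAB}
a\psi_{AB}(a)=\sup_{0\le b\le1,\ b\le e\le a-2+b}\big\{e\,\phi^\cI(e/b)+(a-e)\,\kappa(a-e,1-b)\big\}.
\end{equation}
The formula for $a\psi_{BA}(a)$ is the same, with $\kappa$ replaced by $\kappa-\frac12(\alpha-\beta)$.

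\medskip\noindent
{\bf II.} (\cite[Sections 2.3--2.4]{dHP}.) The functions $\phi^\cI$ and $\psi_{AB}$ are continuous and tend to $0$ at infinity.

\medskip\noindent
{\bf III.} (\cite[Section 5.1]{dHP}, which does not use the curvature assumption.) The function
\[
u(\alpha,\beta;\lambda)=\sup_{\mu\ge1}[\phi^\cI(\mu)-\lambda/\mu]
\]
is infinitely differentiable in $(\alpha,\beta,\lambda)$ wherever $\alpha>|\beta|$, $\lambda>0$ and $u>\tilde\kappa(\lambda)$. Here $\tilde\kappa(\lambda)=\sup_{\mu\ge1}[\hat\kappa(\mu)-\lambda/\mu]$.

\subsection{A last-passage problem}

Outside Section 3, all paths live on the block scale. The \emph{slope} of a path, or of a pair of vertices, is its vertical displacement divided by its duration. Let $\na(\pi)$ be the number of $AB$-steps of $\pi$ and $\nb(\pi)$ its number of closed bonds. For $M\ge1$ put
\[
W_M=\na-M\nb,\qquad T_M(x,x')=\max_{\pi:x\to x'}W_M(\pi),\qquad
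\gamma_M=\max_{\rho\in\cR(p)}[\rho_{AB}-M\rho_B].
\]
By compactness, $\gamma_M\downarrow\gamma^*$ as $M\to\infty$. \emph{The $M$-geodesic} from $x$ to $x'$ is the first maximiser in a fixed ordering of the paths.

By superadditivity, $n^{-1}\E T_M(0,(n,y))$ converges to a limit $g_M(s)$ when $y/n\to s\in(-1,1)$. The function $g_M$ is even and concave, and we extend it continuously to $[-1,1]$. Also $\E T_M(0,(n,y))\le ng_M(y/n)$.

An event holds \emph{with overwhelming probability} (w.o.p.) if the probability of its complement decays faster than every power of the scale parameter. In each argument all scales are bounded by powers of one another. Statements made w.o.p.\ are understood to hold, by a union bound, simultaneously for all vertices within any given polynomial distance of the origin.

\begin{lemma}\label{shape}
Fix $s_0<1$. The following hold uniformly in $1\le M\le2N^{1/8}$.

(i) W.o.p.\ every path with $n\le N$ steps and slope $s$ has $W_M\le ng_M(s)+N^{3/4}$.

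(ii) If $(x,x')$ has duration $N$ and slope $s\in[-s_0,s_0]$, then $\E T_M(x,x')\ge Ng_M(s)-CMN^{3/4}$, and w.o.p.\ $T_M(x,x')\ge Ng_M(s)-CN^{7/8}$.

(iii) $g_M(0)=\gamma_M$.
\end{lemma}

\begin{proof}
Changing one column of bonds changes $T_M$ by at most $M+1$. By the Azuma--Hoeffding inequality, $T_M-\E T_M$ over duration $n$ is sub-Gaussian with variance proxy $CM^2n$. This gives (i), and reduces (ii) to the bound on the mean. That bound is of the type proved in \cite{Al}.

Let $t_m$ be the least concave majorant of $y\mapsto\E T_M(0,(m,y))$. Fixing the positions at times $m,2m,\dots$, we see that $T_M(0,(km,y))$ is a maximum of at most $(m+1)^k$ sums. Each sum has mean at most $kt_m(y/k)$ and variance proxy $CM^2km$. Letting $k\to\infty$ gives
\[
mg_M(s)\le t_m(ms)+CM\sqrt{m\log m}.
\]
The point $(ms,t_m(ms))$ is a convex combination of two points of the form $(y,\E T_M(0,(m,y)))$. Concatenate $m$-step geodesics of these two kinds in the corresponding proportions, keeping $O(m)$ steps to reach $x'$. Then $\E T_M(x,x')\ge Ng_M(s)-CM(N\sqrt{(\log m)/m}+m)$. Take $m=\lceil N^{2/3}\rceil$.

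Finally, (i) and the Borel--Cantelli lemma give $\gamma_M\le\max g_M=g_M(0)$. Concatenating the geodesics between the vertices $(jn,0)$, $j\ge0$, with $n$ even and large, gives the reverse inequality.
\end{proof}

Since $\gamma_M\ge0$ and $W_M\le N-M\nb$, the $M$-geodesic $\pi$ from $0$ to $(N,0)$ satisfies
\begin{equation}\label{few}
\limsup_{N\to\infty}\E\nb(\pi)/N\le1/M.
\end{equation}

We also need a standard bound for greedy lattice animals (see \cite{Ma}). An \emph{animal} is a connected subset of $\Z^2$ containing $0$, where diagonal neighbours count as adjacent.

\begin{lemma}\label{animal}
Let $(I_z)_{z\in\Z^2}$ be indicator variables with means at most $q$. Suppose that every subfamily whose indices have mutual distances at least $r$ is independent. Then the expected maximum of $\sum_{z\in S}I_z$ over animals $S$ with $|S|\le k$ is at most $C_rk\sqrt q$.
\end{lemma}

\begin{proof}
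If $k\sqrt q<1$, sum over $[-k,k]^2$. Otherwise tile $\Z^2$ by squares of side $\lceil q^{-1/2}\rceil$. Each $S$ is covered by a connected family of at most $Ck\sqrt q$ squares, and there are at most $e^{Ck\sqrt q}$ such families. For each family, H\"older's inequality over the $r^2$ residue classes gives $\E e^{\sum I_z}\le e^{C_rk\sqrt q}$. Sum over the families and apply Jensen's inequality.
\end{proof}

\subsection{Idle bonds}

A bond is \emph{idle} if it starts at an even time and both bonds leaving its endpoint are closed. An open path ending at an even time uses no idle bond. A \emph{spur} of a path is an $AA$-step whose sibling bond is idle. Closing that sibling raises $\na$ by one. The next lemma uses local modification, in the spirit of van den Berg and Kesten \cite{vdBK}, to show that spurs are abundant.

\begin{lemma}\label{spurs}
There is a $c=c(p)>0$ such that an $M$-geodesic $\pi$ from $0$ to a vertex at even time $N$ has on average at least $cN-\E\nb(\pi)$ spurs. Moreover, $\gamma^*\ge1-p$.
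\end{lemma}

\begin{proof}
Let $r(\pi)$ count the $AA$-steps starting at even times. Summing over all $N$-step paths $\pi'$ from $0$, we have
\[
\E\sum_{\pi'}z^{r(\pi')+\nb(\pi')}=\big\{4\,[p(1-p)+z(p^2+1-p)]\,[p+z(1-p)]\big\}^{N/2}.
\]
Since $4p^2(1-p)\le\frac{16}{27}$, this is at most $e^{-cN}$ for a small fixed $z>0$. By Jensen's inequality, $\E[r(\pi)+\nb(\pi)]\ge cN$.

Suppose that the step of $\pi$ at the even time $t$ is an $AA$-step. Close both bonds leaving the endpoint of its sibling. No path gains weight and $\pi$ keeps its weight, so $\pi$ is still the geodesic. Hence the location of the change can be read off from $t$ and the new configuration. It follows that
\[
\P(\text{spur at time }t)\ge(1-p)^2\,\P(AA\text{-step at time }t),
\]
which proves the first claim.

If instead we close the sibling itself, at any time $t$, then $\pi$ gains $1$ and no path gains more. Again $\pi$ remains the geodesic. So $\P(AB\text{-step at }t)\ge\frac{1-p}p\P(AA\text{-step at }t)$, and $\E\na(\pi)\ge(1-p)(N-\E\nb(\pi))$. Apply this to $M'$-geodesics and use \eqref{few} to get $\gamma_M\ge(1-p)(1-1/M')-M/M'$. Let $M'\to\infty$ and then $M\to\infty$.
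\end{proof}

Closing a small fraction of the idle bonds costs little probability. Such perturbations of a thin region are a familiar source of lower bounds on fluctuations \cite{NP,Ch}.

\begin{lemma}\label{tilt}
Let $Q$ be a finite set of vertices and $\tau\le|Q|^{-1/2}$. Obtain $\Omega'$ from the bond configuration $\Omega$ by closing each idle bond that starts in $Q$, independently with probability $\tau$. Then, for every event $F$,
\[
\P(\Omega\in F)\ge c\,\P(\Omega'\in F)^{11/10}.
\]
\end{lemma}

\begin{proof}
The bonds starting at odd times determine which bonds are idle. Given these bonds, the density of the law of $\Omega'$ with respect to that of $\Omega$ is a product of at most $2|Q|$ independent factors. Each has mean $1$ and lies within $C\tau$ of $1$. The eleventh moment of the density is therefore at most $e^{C\tau^2|Q|}\le C$. Apply H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{smooth}}

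In Section 3.1 we solve the variational problem by a Legendre transformation, and in Section 3.2 we deduce the theorem. Section 3.3 expresses $f-f^\circ$ in terms of $\gamma_M-\gamma^*$.

\subsection{Legendre transforms}

For $t>0$ put $\Psi_{kl}(t)=\sup_{a\ge2}a[\psi_{kl}(a)-t]$ and $\cE=\Psi_{AB}-\Psi_{AA}\ge0$. By I and II, each $\Psi_{kl}$ is finite and convex, with slope at most $-2$. By \eqref{var}, $f\le t$ if and only if $\sum\rho_{kl}\Psi_{kl}(t)\le0$ for all $\rho\in\cR(p)$, and similarly for $f^\circ$. Hence $f$ and $f^\circ$ are the unique solutions of
\begin{equation}\label{roots}
\max_{\rho\in\cR(p)}\sum_{kl}\rho_{kl}\Psi_{kl}(f)=0,\qquad H(f^\circ)=0,\quad\text{where }H=\Psi_{AA}+\gamma^*\cE.
\end{equation}

One horizontal step of the copolymer, followed by a vertical stretch, has logarithmic generating function
\[
\Lambda(t,h)=\log\sum_{j\in\Z}e^{-t(1+|j|)+hj}=\log\frac{e^{-t}\sinh t}{\cosh t-\cosh h},\qquad|h|<t.
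\]
Cram\'er's theorem gives, for $0<b\le1$,
\[
J(b):=\sup_{a\ge1+b}a[\kappa(a,b)-t]=\min_h\,[b\Lambda(t,h)-h].
\]
The height restriction has no exponential cost, because the tilted walk follows a straight line. The minimiser $h(b)$ solves $\partial_h\Lambda=1/b$, and $J'(b)=\Lambda(t,h(b))$. At $b=1$ we find $e^{h(1)}=\cosh t$, so
\[
\Psi_{AA}(t)=J(1)=\log\frac4{e^{2t}-1},\qquad \chi_0(t):=J'(1)=\log(2e^{-t}\coth t).
\]
In particular, $\Psi_{AA}(\varpi)=0$, $\Psi_{AA}'(\varpi)=-\frac52$ and $\chi_0(\varpi)=\varsigma$. Note also that $\chi_0(t)>\Lambda(t,0)$.

For $x>\Lambda(t,0)$, let $\Theta(t,x)\in(0,t)$ solve $\Lambda(t,\Theta)=x$, and define the analytic function
\[
E(t,x)=x-\Theta(t,x)-\Psi_{AA}(t).
\]
By \eqref{psiAB}, $\Psi_{AB}(t)=\sup_{0\le b\le1}[b\chi(t)+J(1-b)]$. Since $J'$ decreases from $\infty$ to $\chi_0(t)$, this gives
\begin{equation}\label{E}
\cE(t)=E(t,\chi(t))\ \text{ if }\chi(t)>\chi_0(t),\qquad\cE(t)=0\ \text{ otherwise}.
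\end{equation}
At $x=\chi_0(t)$ we have $E=\partial_xE=0$ and $\partial_x^2E=\partial_h^2\Lambda=1+\coth h(1)$. For $t=\varpi$ the last quantity equals $\frac92$.

\subsection{Smoothness}

{\bf Step 1.} We claim that $\chi$ is smooth wherever $\alpha>|\beta|$ and $\chi(t)>\max\{0,\Lambda(t,0)\}$. Being convex in $(\alpha,\beta,t)$ and finite, $\chi$ is continuous there. We have $u(\lambda)\le t$ if and only if $\lambda\ge\chi(t)$, so $u(\chi(t))=t$. Since $u$ is convex in $\lambda$ and is at most $t/2$ for large $\lambda$, we get $\partial_\lambda u<0$ at $\lambda=\chi(t)$.

Choose $t'<t$ with $\Lambda(t',0)<\chi(t)$. The counting bound $\mu[\hat\kappa(\mu)-t']\le\Lambda(t',0)$ gives $\tilde\kappa(\chi(t))\le t'<u(\chi(t))$. So III applies, and the implicit function theorem proves the claim.

\medskip\noindent
{\bf Step 2.} For $\alpha>\alpha^*$, continuity gives $\chi(\alpha,\beta_c(\alpha);\varpi)=\varsigma$, so Step 1 applies at this point. For $\beta=0$ we have $\phi^\cI\le\hat\kappa$, whence $\chi(\alpha,0;\varpi)\le\Lambda(\varpi,0)<\varsigma$. Convexity in $\beta$ now yields $\nu(\alpha)>0$. Part (i) follows from the implicit function theorem.

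\medskip\noindent
{\bf Step 3.} On $\cL$ we have $\cE(\varpi)>0$, and $\gamma^*>0$ by Lemma \ref{spurs}. Hence $f^\circ>\varpi$ and $\Psi_{AA}(f^\circ)<0$. By \eqref{roots}, $\cE(f^\circ)>0$ and $\Psi_{AB}(f^\circ)\ge0$. So at $t=f^\circ$ we have $\chi>\chi_0$ and $\chi=\Psi_{AB}+\Theta>0$, and $t=f^\circ$ solves
\begin{equation}\label{implicit}
\Psi_{AA}(t)+\gamma^*E\big(t,\chi(\alpha,\beta;t)\big)=0.
\end{equation}
For $\beta<\alpha$ the left side is smooth near this solution, by Step 1, and its $t$-derivative is at most $-2$. It is also smooth near $(\alpha,\beta_c(\alpha),\varpi)$, where it vanishes and has $t$-derivative $-\frac52$. Since $\varpi\le f^\circ\le f$, we have $f^\circ\to\varpi$ at the critical curve. The implicit function theorem gives both the smoothness and the extension. Expanding \eqref{implicit} gives
\[
\tfrac52(f^\circ-\varpi)=\tfrac94\gamma^*\nu^2\delta^2+O(\delta^3),
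\]
which completes the proof of part (ii).\qed

\subsection{Comparison of $f$ and $f^\circ$}

\begin{proposition}\label{compare}
Let $\alpha>\alpha^*$ and $\beta=\beta_c(\alpha)+\delta$. For small $\delta>0$,
\[
c\,\delta^2\,(\gamma_{C/\delta^2}-\gamma^*)\le f-f^\circ\le C\delta^2\,(\gamma_{c/\delta^2}-\gamma^*).
\]
\end{proposition}

\begin{proof}
Since $\Psi_{kl}\le\Psi_{AB}$, equation \eqref{roots} gives $0\le f-\varpi\le\frac12\cE(\varpi)=O(\delta^2)$. By \eqref{E}, $\eps:=\cE(f)\sim\frac94\nu^2\delta^2$.

Put $d_l=\Psi_{AA}(f)-\Psi_{Bl}(f)$. In \eqref{psiAB} we have $a-e\ge1$, so $\Psi_{BB}\le\Psi_{BA}\le\Psi_{AB}-\frac12(\alpha-\beta)$. Hence $c\le d_A\le d_B\le C$. By \eqref{roots},
\[
H(f^\circ)-H(f)=\max_{\rho\in\cR(p)}[\eps\rho_{AB}-d_A\rho_{BA}-d_B\rho_{BB}]-\eps\gamma^*.
\]
The right side lies between $\eps(\gamma_{C/\eps}-\gamma^*)$ and $\eps(\gamma_{c/\eps}-\gamma^*)$. Near $\varpi$ the slope of $H$ lies in $[-C,-2]$, and the claim follows.
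\end{proof}

\section{Proof of Theorem \ref{super}}

\subsection{Lower and upper bounds}

Throughout this section $p>p_c$. By Theorem \ref{smooth} and Proposition \ref{compare}, it suffices to prove the following two statements.

\begin{proposition}\label{lower}
$\gamma_M-\gamma^*\ge e^{-CM}$ for large $M$.
\end{proposition}

\begin{proposition}\label{upper}
$\gamma_M-\gamma^*=O(M^{-K})$ for every $K$.
\end{proposition}

The first is proved in Section 4.2. The second is proved in Section 4.5, after two intermediate results in Sections 4.3 and 4.4.

\subsection{Proof of Proposition \ref{lower}}

We plant a profitable detour next to a geodesic. Detours of this kind were used in first-passage percolation in \cite{SZ,KRS}.

\medskip\noindent
{\bf Step 1.} Let $R=\lceil M\rceil+3$ and $L=C_0R$, with $C_0$ a large even constant. Let $\pi$ be the $M'$-geodesic from $0$ to $(kL,0)$, where first $k\to\infty$ and then $M'\to\infty$. Cut it into $k$ windows of $L$ steps. A window is \emph{eligible} if it is open and contains at least $R$ up-steps, $R$ down-steps and $R$ $AA$-steps.

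The expected number of open but ineligible $L$-step paths from a given vertex is at most
\[
z^{-R}\big[2(p+pz)^L+(2p(1-p)+2p^2z)^L\big]\le e^{-cL},
\]
if $z$ is small and then $C_0$ is large. Apply Lemma \ref{animal} to vertical segments of length $L$ at the times $jL$, and use \eqref{few}. For large $M$, on average at least half of the windows are eligible.

\medskip\noindent
{\bf Step 2.} Suppose that window $j$ is eligible, with endpoints $x,x'$. Define two paths $\sigma,\sigma'$ from $x$ to $x'$. They share their first $L-2R$ steps, which are chosen by a fixed rule and lead to the height of $x'$. After that, $\sigma$ makes $R$ down-steps followed by $R$ up-steps, and $\sigma'$ does the opposite.

Close all bonds in the window that start within vertical distance $2$ of $\sigma\cup\sigma'$. Then open
\begin{itemize}
\item[--] the bonds of $\sigma$;
\item[--] the bonds of $\sigma'$, except the first one that is not in $\sigma$;
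\item[--] the siblings of the last $R-1$ down-steps of $\sigma$.
\end{itemize}
The bonds of the third kind lead to dead ends, so $\sigma$ is the only open path from $x$ across the window.

Now $\na(\sigma)=L-R+1$, whereas the old window had weight at most $L-R$. So the maximal weight has increased, and the new geodesic uses a bond from the list. If the new geodesic is open in the window, then tracing it backwards from this bond shows that it passes through $x$, and so it follows $\sigma$. In that case, replacing $\sigma$ by $\sigma'$ raises $W_M$ by $R-2-M\ge1$.

\medskip\noindent
{\bf Step 3.} Let $F_j$ be the event that the geodesic has a closed bond in window $j$, or can be rerouted inside this window so that $W_M$ increases by at least $1$. The modification produces $F_j$ and changes at most $CL$ bonds. Since the new geodesic meets $\sigma\cup\sigma'$, the new configuration leaves at most $CL^2$ possibilities for $(x,x')$. Hence $\P(F_j)\ge e^{-CL}\P(\text{window $j$ is eligible})$. Reroute in all possible windows, and use $W_M\ge W_{M'}$ and \eqref{few}. This gives
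\[
\gamma_M\ge\gamma_{M'}+\frac{e^{-CL}}{2L}-\frac1{M'}.
\]
Let $M'\to\infty$.\qed

\subsection{Removing closed bonds}

A vertex is \emph{forward good} if an infinite open path starts there, and \emph{backward good} if one ends there. A pair $(x,x')$ is \emph{good} if $x$ is forward good and $x'$ is backward good. Let $v\in(0,1)$ be the edge speed of directed percolation.

\begin{lemma}\label{perc}
Fix $\eps>0$. The following hold w.o.p.\ as $n\to\infty$.

(i) An open path of at least $n^\eps$ steps starts at a forward good vertex and ends at a backward good vertex. Any $n^\eps$ consecutive vertices of a column include a vertex of each kind.

(ii) An open path of $m\le n$ steps has absolute displacement at most $vm+n^{2/3}$.

(iii) A good pair with duration $D\ge n^\eps$ and absolute displacement at most $vD-D^{2/3}$ is joined by an open path.
\end{lemma}

\begin{proof}
By \cite[Sections 10 and 12]{Du}, the probability that a vertex survives for time $m$ but not forever is at most $Ce^{-cm}$. So is the probability that $m$ given vertices of a column all die out. This and time reversal give (i).

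Let $r_m$ be the highest point reached from $0$ at time $m$. Kuczek \cite{Ku} showed that, given survival, the successive forward good vertices of the form $(m,r_m)$ have i.i.d.\ increments with all moments finite. Hence the probability of survival together with $|r_m-vm|>m^{2/3}$ decays faster than every power of $m$. With (i) and symmetry, this gives (ii).

In (iii), the vertex $x'$ therefore lies between the endpoints of two open paths from $x$. An open path followed backwards from $x'$ must meet one of them.
\end{proof}

By (i) and (iii), $0\le g_M\le1$ on $[-v,v]$. So the $g_M$ are Lipschitz on compact subsets of $(-v,v)$, uniformly in $M$. Their decreasing limit $g$ is concave and upper semicontinuous on $[-v,v]$, hence continuous, and $g(0)=\gamma^*$. Put $\theta_0=\frac{63}{64}$.

\begin{proposition}\label{holder}
Fix $s_0<v$ and $\eps>0$.

(i) W.o.p.\ every pair with duration $N$ and slope $s\in[-s_0,s_0]$ is joined by a path with $\na\ge Ng(s)-CN^{\theta_0}$ and $\nb\le N^\eps$. If the pair is good, then the path can be taken open.

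(ii) $g_M-g\le CM^{-1/8}$ on $[-s_0,s_0]$.
\end{proposition}

\begin{proof}
Put $M=N^{1/8}$ and $n=\lfloor N^{1/16}\rfloor$. We prove (i) with the larger function $g_M$ in place of $g$. The idea is to reserve buffers of unused columns, which leave room for bypasses.

\medskip\noindent
{\bf Step 1.} Fix the pair $(x,x')$. Divide its time interval into $k$ windows of length $n$, alternating with $k+1$ buffers. The buffers have length $\lceil n^{3/4}\rceil$, except that the last may be longer by up to $2n$. To a buffer of length $b$ assign a lattice vector $(b,d)$ with $|d-sb|\le1$.

Delete the buffers, and translate each window, as well as $x'$, by minus the sum of the vectors of the preceding buffers. This operation is non-random, so the resulting configuration is again i.i.d. In it the pair has duration $kn\ge N-CNn^{-1/4}$ and slope $s+O(1/n)$. By Lemma \ref{shape}(ii), w.o.p.\ its $M$-geodesic satisfies
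\[
\na\ge W_M\ge Ng_M(s)-CNn^{-1/4},\qquad \nb\le2N/M.
\]
Translate the $k$ pieces of this geodesic back to their original windows.

\medskip\noindent
{\bf Step 2.} Call a piece bad if it is not open, and put $\eta=\frac12(v-s_0)n^{-1/4}$. Discard every piece that belongs to an interval of pieces in which the proportion of bad ones exceeds $\eta$. A minimal cover by such intervals covers no piece more than twice. So at most $4N/(M\eta)=o(k)$ pieces are discarded, and the remaining ones are open.

Trim $\lfloor\sqrt n\rfloor$ steps from both ends of each remaining piece. By Lemma \ref{perc}(i), it now starts at a backward good vertex and ends at a forward good vertex.

Suppose that $(x,x')$ is good, and regard $x$ and $x'$ as pieces $0$ and $k+1$. Between consecutive remaining pieces $i<j$ there are $j-i$ buffers and at most $\eta(j-i)$ bad pieces. By Lemma \ref{perc}(ii), the duration $D\le Cn(j-i)$ and the displacement $y$ of this gap satisfy
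\[
vD-|y|\ge(j-i)\big[(v-s_0)n^{3/4}-Cn^{2/3}-\eta n\big]\ge D^{2/3}.
\]
By Lemma \ref{perc}(iii), every gap can be bridged by an open path. Discarding and trimming have lowered $\na$ by at most $CNn^{-1/2}$. Since $Nn^{-1/4}\le CN^{\theta_0}$, this proves (i) for good pairs.

For a general pair, use Lemma \ref{perc}(i) to move from $x$, and backwards from $x'$, to a good pair in $\lfloor N^\eps/2\rfloor$ steps each. We may assume that $\eps<\frac12$. Then apply the above with a slightly larger $s_0$.

\medskip\noindent
{\bf Step 3.} Take the expectation of $W_{2M}$ along the path just built, with $\eps=\frac14$. This gives $g_{2M}\ge g_M-CM^{-1/8}$ at slopes in $\frac2N\Z\cap[-s_0,s_0]$ when $N=M^8$ is even. The Lipschitz bound extends this to all of $[-s_0,s_0]$. Summing over dyadic $M$ gives (ii).
\end{proof}

\subsection{The limit shape is not a polygon}

\begin{proposition}\label{polygon}
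The interval $[-v,v]$ is not a finite union of intervals on which $g$ is affine.
\end{proposition}

\begin{proof}
Suppose that it is. We show that optimal paths in the direction of a vertex of the polygon are thin, and that moving sideways is almost free. A path could then collect the favourable fluctuations of thin corridors and do better than $g$ allows.

Let $[\sigma_1,\sigma_2]$ be a maximal interval on which $g$ equals an affine function $G$. The \emph{excess} of a path with $n$ steps and slope $s$ is $X=\na-nG(s)$. It is additive under concatenation, and $|X|\le Cn$. Proposition \ref{holder}(ii), applied inside $(\sigma_1,\sigma_2)$, and concavity give $g_M\le G+CM^{-1/8}$ on all of $[-1,1]$. By Lemma \ref{shape}(i) with $M=n^{1/8}$, w.o.p.
\begin{equation}\label{U}
X\le U_n:=Cn^{\theta_0}\quad\text{for all open paths of at most $n$ steps}.
\end{equation}

\medskip\noindent
{\bf Step 1. Geodesics are thin.} Fix $\sigma\in\{\sigma_1,\sigma_2\}$. If $|\sigma|<v$, let $X'$ be the excess associated with the other affine piece ending at $\sigma$. If $\sigma=\pm v$, let $X'=n(\pm s-v)$. In both cases $X'$ satisfies \eqref{U}, and $n(s-\sigma)$ is a fixed linear combination of $X$ and $X'$.

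The \emph{width} of a path is its maximal vertical distance from the line of slope $\sigma$ through its starting point. Apply \eqref{U} to the initial and final segments of an open $n$-step path. This shows that its width is at most $C(4U_n-X-X')$.

Let $n$ be even, $M=n^4$, $N=n^{32}$ and $k=N/n$. Let $\pi$ be the $M$-geodesic from $0$ to $(N,y)$, where $|y-\sigma N|\le2$ and $|y|\le vN$. Cut it into $k$ windows of $n$ steps. By Lemma \ref{shape}(ii), w.o.p.\ $W_M(\pi)\ge Ng(\sigma)-CN^{7/8}$. Hence $\nb(\pi)\le2N/M$, and the windows that are not open have total length $o(k)$. Therefore, w.o.p.,
\begin{equation}\label{sums}
\sum_{\text{open windows}}X\ge-k,\qquad\sum_{\text{open windows}}X'\ge-k,\qquad\sum_{\text{all windows}}\text{width}\le Ckn^{\theta_0}.
\end{equation}

Let $n^{\theta_0}\le w\le n$. Consider the open $n$-step paths of width at most $2w$ that satisfy given lower bounds on $X$ and on the number of spurs. Let $q$ be the largest probability that a vertical segment of length $w$, at an even time, contains the starting point of such a path. We claim that
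\begin{equation}\label{transfer}
\E[\text{fraction of windows of $\pi$ that are such paths}]\le C\sqrt q,
\end{equation}
up to an error smaller than every power of $1/n$. Indeed, give the index $(j,i)$ to the segment $\{jn\}\times(\sigma jn+[iw,(i+1)w))$. The corresponding events have bounded range of dependence. By \eqref{sums}, the segments visited by $\pi$ lie in an animal of size $Ck$. So Lemma \ref{animal} applies.

\medskip\noindent
{\bf Step 2. A large excess is rare.} Let $\theta_*$ be the infimum of all $\theta>0$ with the following property:
\begin{quote}
For each compact $I\subset(\sigma_1,\sigma_2)$, w.o.p.\ every good pair with duration $L$ and slope in $I$ is joined by an open path with $X\ge-L^\theta$.
\end{quote}
By Proposition \ref{holder}(i), $\theta_*\le\theta_0<1$. Fix $\theta\in(\theta_*,1)$. Let $q_n(w,L)$ be the probability $q$ of Step 1 for the condition $X\ge L^\theta$. We claim that, for large $n$,
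\begin{equation}\label{tail}
q_n(w,L)\le\frac wL\min\Big\{1,\frac nL\Big\}\qquad\text{for all }n^{\theta_0}\le w\le n,\ L\ge w.
\end{equation}

Suppose that this fails for arbitrarily large $n$. Then $L^\theta\le Cn$, so $L$ is polynomial in $n$. Choose $\theta_1\in(\theta_*,\theta)$ and $\eps>0$ with $(1+\eps)\theta_1<\theta$, and put $L'=L^{1+\eps}$. For a small fixed $\eta>0$, a square of side $\eta L'$ contains at least $c(L'/w)\max\{1,L'/n\}$ translates of the maximising segment whose events are independent. The expected number of successes is at least $cL^\eps$. So w.o.p.\ every such square contains the start of an open $n$-step path with $X\ge L^\theta$.

Trim $\lfloor L^{\theta_1/2}\rfloor$ steps from both ends of these paths, and chain them as follows. If the current path ends at $x$, take the next one from the square centred at $x+(L',\frac12(\sigma_1+\sigma_2)L')$. The gap is a good pair, with slope in a fixed compact subset of $(\sigma_1,\sigma_2)$. It can be bridged with excess at least $-(2L')^{\theta_1}=-o(L^\theta)$. Each round thus gains at least $\frac12L^\theta$ in at most $n+2L'$ steps. When the number of rounds is a sufficiently high power of $n$, the resulting open path violates \eqref{U}. This proves \eqref{tail}.

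\medskip\noindent
{\bf Step 3. A small deficit is common.} From now on put
\[
\xi=\tfrac1{256},\qquad w=n^{1-3\xi},\qquad\theta'=\theta-\xi\theta(1-\theta),
\]
and note that $\theta_0=1-4\xi$. By \eqref{sums}, a fraction at most $Cn^{-\xi}$ of the windows of $\pi$ have width exceeding $2w$. Combine \eqref{transfer} and \eqref{tail}, once with this $w$ and once with $n$ in place of $w$. For $L\ge n^{1-\xi}$, we find that the expected fraction of windows that are open and have $X\ge L^\theta$ is at most $C\min\{n^{-\xi},n/L\}$. Integrating over $L^\theta$ gives
\[
\frac1k\,\E\sum_{\text{open windows}}X^+\le n^{(1-\xi)\theta}+Cn^{(1+\xi)\theta-\xi}\le Cn^{\theta'}.
\]
By \eqref{sums}, the same bound holds for the negative parts.

By Lemma \ref{spurs}, on average a fraction at least $c$ of the windows have at least $cn$ spurs. By Markov's inequality, if $C_1$ is large, then on average a fraction at least $c/2$ of the windows are
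\begin{equation}\label{nice}
\text{open, of width at most $2w$, with at least $cn$ spurs and }X\ge-C_1n^{\theta'}.
\end{equation}
Now use \eqref{transfer} in the other direction. For all large even $n$ and both choices of $\sigma$, some segment of length $w$ contains the start of an $n$-step path satisfying \eqref{nice}, with probability bounded away from zero.

\medskip\noindent
{\bf Step 4. $\theta_*=0$.} Take a good pair with duration $L$ and slope $s$ in a compact subset of $(\sigma_1,\sigma_2)$. Join it by a broken line with five segments, of slopes $s,\sigma_1,s,\sigma_2,s$. The segments of slope $s$ have duration $L^{1-\xi}$. The other two have durations $n_1,n_2\asymp L$. Round the intermediate times to even integers.

By Step 3 and independence, w.o.p.\ there is for $i=1,2$ a path satisfying \eqref{nice}, with $(\sigma,n)=(\sigma_i,n_i)$, that starts within vertical distance $L^{1-2\xi}$ of the start of the segment of slope $\sigma_i$. Trim $\lfloor L^{\theta'/2}\rfloor$ steps from the ends of both paths. The three gaps are good pairs with slopes $s+o(1)$. Each can be bridged with excess at least $-CL^{(1-\xi)\theta}$.

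The resulting open path has $X\ge-CL^{\theta'}$, so $\theta_*\le\theta'$. Letting $\theta\downarrow\theta_*$ gives $\theta_*(1-\theta_*)\le0$. Hence $\theta_*=0$.

\medskip\noindent
{\bf Step 5. Contradiction.} We may now take $\theta=\xi$. All $n$-step paths of width at most $2w$ from the segment of Step 3 lie in a set $Q$ with $|Q|\le Cnw$. Perform the operation of Lemma \ref{tilt} with $\tau=c(nw)^{-1/2}$. A path satisfying \eqref{nice} stays open. With conditional probability at least $\frac12$, its spurs raise its excess by at least $c\sqrt{n/w}=cn^{3\xi/2}$, and the excess then exceeds $n^\xi$. Lemma \ref{tilt} gives $q_n(w,n)\ge c$, whereas \eqref{tail} gives $q_n(w,n)\le n^{-3\xi}$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}

Fix a large integer $r$. By Proposition \ref{polygon} and symmetry, there are $0<s_r<\dots<s_1<s_0<v$ such that $g$ is not affine on any of the intervals $[s_{i+1},s_i]$, $1\le i<r$. For $1\le i\le r$, let $L_i$ be an even integer nearest to $M^{1.01^i}$, and put $N=L_r$. We take $r$ so large that $M\le N^{1/8}$. Let $\pi$ be the $M$-geodesic from $0$ to $(N,0)$. All statements below hold w.o.p.\ as $M\to\infty$.

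\medskip\noindent
{\bf Step 1.} We show by downward induction that every subpath of $\pi$ with $L_i$ steps has slope in $[-s_i,s_i]$. This is clear for $i=r$. Suppose that it holds for $i+1$, but that a subpath $\pi'$ with $L_i$ steps has slope $s'$ with $|s'|>s_i$. Extend $\pi'$ to a subpath $\pi''$ with $L=L_{i+1}$ steps. Its slope $s$ satisfies $|s|\le s_{i+1}$.

Put $\bar M=\min\{M,L^{1/8}\}$, and let $G$ be a supporting line of $g_{\bar M}$ at $s$. The function $G-g_{\bar M}$ is non-negative and non-decreasing away from $s$. Also $g_{\bar M}\to g$, and $g$ is not affine on $\pm[s_{i+1},s_i]$. Hence $G(s')-g_{\bar M}(s')\ge c$. Apply Lemma \ref{shape}(i) to $\pi'$ and to the two remaining parts of $\pi''$. This gives
\[
W_M(\pi'')\le W_{\bar M}(\pi'')\le Lg_{\bar M}(s)-cL_i+3L^{3/4}.
\]

On the other hand, $\pi''$ maximises $W_M$ between its endpoints. If $M\le L^{1/8}$, use Lemma \ref{shape}(ii). Otherwise use both parts of Proposition \ref{holder}, with $\eps=10^{-3}$. In either case,
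\[
W_M(\pi'')\ge Lg_{\bar M}(s)-CL^{\theta_0}-M^{1.008}.
\]
Since $1.01\,\theta_0<1$, all error terms are $o(L_i)$. This is a contradiction.

\medskip\noindent
{\bf Step 2.} Let $\pi'$ be a subpath with $L\in[\frac12L_1,L_1]$ steps and slope $s\in[-s_0,s_0]$. Since $L^{1/8}\le M/2$, Lemma \ref{shape}(i) and Proposition \ref{holder} give
\[
Lg(s)-CL^{\theta_0}-ML^{1/10}\le W_M(\pi')\le Lg(s)+CL^{\theta_0}-\tfrac12M\nb(\pi').
\]
The term $ML^{1/10}$ is absent if the endpoints of $\pi'$ form a good pair. As $L^{\theta_0}=o(M)$, we get $\nb(\pi')\le3L^{1/10}$ in general, and $\nb(\pi')=0$ for a good pair.

By Step 1, the first bound applies to every subpath with $L_1$ steps. Such a subpath therefore has an open run of length $L_1^{1/10}$ among its first $\sqrt{L_1}$ steps, and another among its last $\sqrt{L_1}$ steps. By Lemma \ref{perc}(i), removing at most $\sqrt{L_1}$ steps at each end leaves a subpath whose endpoints form a good pair. Its slope lies in $[-s_0,s_0]$, so it is open. Consequently $\pi$ is open except in its first and last $\sqrt{L_1}$ steps, and $\nb(\pi)\le M$.

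\medskip\noindent
{\bf Step 3.} With $M'=N^{1/8}$, Lemma \ref{shape} and Proposition \ref{holder}(ii) now give
\[
N\gamma_M-CN^{7/8}\le W_M(\pi)\le W_{M'}(\pi)+M'M\le N\gamma^*+CN^{\theta_0}.
\]
Thus $\gamma_M-\gamma^*\le C_rM^{-1.01^r/64}$, and $r$ is arbitrary.\qed

\section{Proof of Theorem \ref{critical}}

The bound $f-f^\circ=o(\delta^2)$ follows from Proposition \ref{compare}, because $\gamma_M\downarrow\gamma^*$. For the lower bound it suffices to prove the following.

\begin{proposition}\label{poly}
For $p=p_c$ there is a $K<\infty$ such that $\gamma_M-\gamma^*\ge M^{-K}$ for large $M$.
\end{proposition}

We attract the geodesic into a thin box by means of idle bonds, and then close all exits of the box. Section 5.1 sets up the boxes and Section 5.2 contains the proof.

\subsection{Critical boxes}

We use the box-crossing property of Duminil-Copin, Tassion and Teixeira \cite[Theorem 1.3 and Section 4]{DTT}. At $p_c$ there are $c,\eps>0$ and integers $w_n\le Cn^{1-\eps}$ such that, for large $n$, each of the following events has probability at most $1-c$:
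\begin{itemize}
\item[--] an open path crosses $[0,3n]\times[0,w_n]$ from bottom to top;
\item[--] an open path crosses $[0,n]\times[0,3w_n]$ in the time direction.
\end{itemize}
Take $n$ even and of order $M^{5/\eps}$. Put $w=w_n$ and $\ell=n+2$, so that $\ell/w\ge M^4$. (The two extra columns take care of parity when boxes are translated.) Define cells and enlarged cells by
\begin{align*}
Q_{ji}&=[j\ell,(j+1)\ell)\times[iw,(i+1)w),\\
\hat Q_{ji}&=[j\ell,(j+2)\ell)\times((i-1)w,(i+2)w).
\end{align*}
Let $Z_{ji}$ be the maximal number of bond-disjoint open paths from $Q_{ji}$ to the complement of $\hat Q_{ji}$. Let $Y_{ji}$ be the largest $|i'-i|$ such that an open path from $Q_{ji}$ reaches a height in $[i'w,(i'+1)w)$ by time $(j+1)\ell$.

A path counted by $Z_{ji}$ makes one of three crossings of the above kinds, up to reflection. So $\P(Z_{ji}=0)\ge c^3$ by the Harris inequality. The event $Y_{ji}\ge m$ requires crossings of $m-1$ disjoint strips. By the BK inequality and by independence, respectively,
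\begin{equation}\label{tails}
\P(Z_{ji}\ge m)\le e^{-cm},\qquad\P(Y_{ji}\ge m)\le Ce^{-cm}.
\end{equation}

\subsection{Proof of Proposition \ref{poly}}

Let $N=\ell^{20z+10}$ and $k=N/\ell$, where the positive integer $z$ is fixed in Step 1. The constants introduced before its choice depend on neither $z$ nor $M$. Let $\pi$ be the $M$-geodesic from $0$ to $(N,0)$. We will show that
\begin{equation}\label{many}
\E\nb(\pi)\ge cN^{4/5}.
\end{equation}
This suffices. Indeed, $W_{M-1}=W_M+\nb$, so Lemma \ref{shape} then gives
\[
\gamma_{M-1}\ge\gamma_M-CMN^{-1/4}+cN^{-1/5}\ge\gamma^*+\tfrac c2N^{-1/5},
\]
and $N$ is polynomial in $M$. In proving \eqref{many} we may assume that $\E\nb(\pi)\le N/\ell^2$.

\medskip\noindent
{\bf Step 1.} Cut $\pi$ into windows of $\ell$ steps, and let $Q_{j,i_j}$ be the cell containing $\pi$ at time $j\ell$. Variables $Y_{ji}$ with different $j$ are independent. So for a small fixed $\lambda>0$, \eqref{tails} gives
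\[
\E\sum_{(i'_j)}\exp\Big[\lambda\sum_{j<k}\big(Y_{j,i'_j}-\tfrac12|i'_{j+1}-i'_j|\big)\Big]\le C^k,
\]
where the sum is over all integer sequences with $i'_0=0$. By Jensen's inequality,
\[
\E\sum_j\big(Y_{j,i_j}-\tfrac12|i_{j+1}-i_j|\big)\le Ck.
\]
In an open window $|i_{j+1}-i_j|\le Y_{j,i_j}$, and in any window $|i_{j+1}-i_j|\le\ell$. Since $\ell\,\E\nb(\pi)\le k$, we get $\E\sum_jY_{j,i_j}\le Ck$. Hence the animal of cells visited by $\pi$ has expected size at most $Ck$.

By Lemma \ref{spurs}, $\pi$ has on average at least $cN$ spurs. A cell contains at most $\ell$ of them. We disregard the following spurs.
\begin{itemize}
\item[--] All spurs, if the animal has size exceeding $C_1k$. Their expected number is at most $CN/C_1$.
\item[--] In the remaining case, those in cells with $Z_{ji}>z$. By Lemma \ref{animal}, their expected number is at most $CC_1e^{-cz}N$.
\item[--] In that same case, those in cells with fewer than $\eta\ell$ spurs. There are at most $\eta C_1N$ of these.
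\item[--] Those in the last window or in a window that is not open. Their expected number is $o(N)$.
\end{itemize}
Choose $C_1$ large, then $z$ large and $\eta$ small, so that on average at least $cN/2$ spurs remain. For $j\le k-2$, let $F_{ji}$ be the event that $\pi$ is open in window $j$, that it has at least $\eta\ell$ spurs starting in $Q_{ji}$, and that $Z_{ji}\le z$. We have shown that
\begin{equation}\label{Fsum}
\sum_{j,i}\P(F_{ji})\ge ck.
\end{equation}

\medskip\noindent
{\bf Step 2.} Let $F'_{ji}$ be the event that $Z_{ji}\le z$ and that every path from $0$ to $(N,0)$ avoiding $Q_{ji}$ has weight less than $T_M(0,(N,0))-z(M+2)$.

Perform the operation of Lemma \ref{tilt} in $Q_{ji}$, with $\tau=(\ell w)^{-1/2}$. It does not increase $Z_{ji}$, and it does not change the weight of a path avoiding $Q_{ji}$. On $F_{ji}$ it closes no bond of $\pi$. With conditional probability at least $\frac12$, it raises the weight of $\pi$ by at least $c\sqrt{\ell/w}\ge cM^2>z(M+2)$. Hence
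\[
\P(F'_{ji})\ge c\,\P(F_{ji})^{11/10}.
\]

\medskip\noindent
{\bf Step 3.} On $F'_{ji}$, Menger's theorem provides at most $z$ bonds starting in $\hat Q_{ji}$ that meet every open path from $Q_{ji}$ to the complement of $\hat Q_{ji}$. Close them. No path loses more than $z(M+1)$ or gains more than $z$. So the new geodesic visits $Q_{ji}$, and it must use a closed bond in order to leave $\hat Q_{ji}$.

There are at most $C\ell^{2z}$ choices for these bonds. Therefore the geodesic has a closed bond starting in $\hat Q_{ji}$ with probability at least $c\ell^{-2z}\P(F'_{ji})$.

A vertex lies in a bounded number of enlarged cells, and \eqref{Fsum} has at most $CkN$ non-zero terms. By Jensen's inequality,
\[
\E\nb(\pi)\ge c\ell^{-2z}\sum_{j,i}\P(F_{ji})^{11/10}\ge c\ell^{-2z}\,kN^{-1/10}=cN^{4/5}.
\]
This proves \eqref{many}.\qed

\end{document}
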